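\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\tH}{\widetilde{\mathcal H}}
\newcommand{\Shv}{\operatorname{Shv}}
\newcommand{\ms}{\operatorname{SS}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sHom}{\mathcal{H}om}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

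\title{A short proof of the squeezing criterion for wrapped sheaf kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ganatra, Kuo, Li and Wu proved that the wrapping of a constructible sheaf kernel preserves compact objects when a certain Legendrian can be squeezed into the stop with bounded energy. We give a short proof, which does not use the energy bound. The relevant right adjoint is the direct image along the time axis of a one-parameter family of sheaves, and its sections over a generic ball can be read off at a finite time.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Lagrangian correspondences are expected to act on Fukaya categories as Fourier--Mukai kernels act on coherent sheaves. Wrapped Fukaya categories are usually not proper, so a correspondence may define a functor only between their ind-completions. One then wants to know when this functor preserves compact objects. In the absence of stops, Gao \cite{Gao} showed that it suffices for the correspondence to be proper over the target.

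For cotangent bundles with stops, the question can be asked about sheaves. By \cite{GPS}, the partially wrapped category is modeled by the compact objects $\Shv^c_\Lambda(X)$ in the category of sheaves microsupported in a conic Lagrangian $\Lambda$. By \cite{KL}, the colimit-preserving functors $\Shv_\Lambda(X)\to\Shv_\Sigma(Y)$ are the convolutions with kernels in $\Shv_{-\Lambda\times\Sigma}(X\times Y)$. Hu \cite{Hu} proved that such a kernel preserves compact objects exactly when all its restrictions to the slices $\{x\}\times Y$ are compact in $\Shv_\Sigma(Y)$.

Kernels of geometric origin often have the form $\iota^*_{-\Lambda\times\Sigma}\cK$, where $\cK$ is constructible and $\iota^*_{-\Lambda\times\Sigma}$ is the wrapping functor of \cite{Kuo}. For these, Ganatra, Kuo, Li and Wu \cite{GKLW} found a criterion in terms of $\cK$ itself. It concerns the position of the set
\begin{equation}\label{eq:Gamma}
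-\ms(\cK)^v\circ\Sigma=\{(x,\xi)\mid (x,-\xi,y,\eta)\in\ms(\cK)\text{ for some }(y,\eta)\in\Sigma\}.
\end{equation}
The purpose of this note is to give a simpler proof of their criterion.

\begin{thm}[Main theorem]\label{thm:main}
Let $\Lambda\subseteq T^*X$ and $\Sigma\subseteq T^*Y$ be closed conic subanalytic Lagrangians over real analytic manifolds, with $0_X\subseteq\Lambda$. Let $\cK$ be a constructible sheaf on $X\times Y$ with perfect stalks. Assume that
\begin{enumerate}
\item[(a)] $\ms(\cK)\cap(-\Lambda\times\Sigma)\subseteq 0_{X\times Y}$;
\item[(b)] $\supp(\cK)$ is proper over $X$;
\item[(c)] at infinity, $-\ms(\cK)^v\circ\Sigma$ is negatively squeezable to $\Lambda$ (Definition \ref{def:squeeze}).
\end{enumerate}
Then convolution with $\iota^*_{-\Lambda\times\Sigma}\cK$ sends $\Shv^c_\Lambda(X)$ into $\Shv^c_\Sigma(Y)$.
\end{thm}

This is \cite[Theorem 1.3]{GKLW} without the hypothesis that the squeezing has bounded energy. We have made explicit two conventions that are implicit there: $\Lambda$ contains the zero section, and the Reeb push-off in the definition of squeezing is small. Examples \ref{ex:zero} and \ref{ex:eps} show that the statement is false without them. We do not revisit the extension to Weinstein manifolds, which \cite{GKLW} obtains from the cotangent case by doubling.

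Let us compare the two proofs. Both reduce to showing that the right adjoint $\iota^!_\Lambda$ of the inclusion of $\Shv_\Lambda(X)$ preserves colimits on $\Shv_\Gamma(X)$, whenever $\Gamma$ is squeezable to $\Lambda$. In \cite{GKLW}, this adjoint is identified first with a limit over negative wrappings and then with a nearby cycle. The squeezing is then deformed to a positive isotopy using the Reeb flow, which is where the energy bound enters. Finally, a base change theorem for nearby cycles in two-parameter families and a microsupport estimate for nearby cycles turn the limit into a colimit.

Here we use none of these steps. The squeezing extends $\cH\in\Shv_\Gamma(X)$ to a sheaf $\tH$ on $X\times\R$. Writing $p$ for the projection to $X$, we check directly that
\[
\iota^!_\Lambda\cH\simeq p_*\tH,\qquad (p_*\tH)(B)\simeq \tH(\overline B\times\{t\})\quad\text{for }t\gg0.
\]
In the second formula, $B$ is any coordinate ball whose boundary conormal misses $\Lambda$ at infinity, and the lower bound on $t$ depends on $B$ but not on $\cH$. Sections over a compact set commute with colimits, and by Sard's theorem such balls form a basis. That is the whole argument. Its inputs are standard microsupport estimates \cite{KS} and the quantization of contact isotopies \cite{GKS}.

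Several ideas come from earlier work. The reduction to $\iota_\Lambda^!$ is that of \cite{GKLW}, and rests on a lemma of Kuo and Li \cite{KL}; we reprove it in Lemmas \ref{lem:adjoint} and \ref{lem:hom}. Kuo \cite[Section 5]{Kuo} computed wrapping functors from isotopies that converge to the stop. The closest precedent for the second formula is the computation by Nadler and Shende \cite[Section 4]{NS} of the stalks of nearby cycles on cylinders over small balls. Our contribution is to observe that such a computation is uniform in the sheaf, and that this already proves the theorem.

Section \ref{sec:sheaves} collects microsupport estimates, and Section \ref{sec:isotopy} treats isotopies and squeezing. Section \ref{sec:kernels} proves the main theorem, and Section \ref{sec:hyp} comments on its hypotheses.

\section{Microlocal preliminaries}\label{sec:sheaves}

\subsection{Notation and standard estimates}
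Sheaves take values in a compactly generated stable symmetric monoidal $\infty$-category $\cC$ whose compact (or \emph{perfect}) objects are the dualizable ones. The six operations and the estimates of \cite{KS} are available in this setting; see \cite{Volpe,RS} and \cite[Section 2]{Kuo}. Isomorphisms of sheaves on a manifold are detected on stalks. We write $\cE(U)$ for the sections of $\cE$ over $U$.

For a closed conic set $W\subseteq T^*M$, let $\Shv_W(M)$ be the category of sheaves with microsupport in $W$. It is closed under limits and colimits in $\Shv(M)$, and its inclusion has a left adjoint $\iota_W^*$ and a right adjoint $\iota_W^!$ \cite[Proposition 3.4]{GV}. We identify a closed subset of $S^*M$ with the union of its cone and the zero section $0_M$.

Let $p:M\times N\to M$ and $q:M\times N\to N$ be the projections. We use the following facts from \cite{KS}.
\begin{enumerate}
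\item[(S1)] Both $q^*\cG$ and $q^!\cG\simeq\omega_M\boxtimes\cG$ are microsupported in $0_M\times\ms(\cG)$. The sheaf $\sHom(p^*\cF,q^!\cG)$ is microsupported in $-\ms(\cF)\times\ms(\cG)$. (Propositions 5.4.2 and 5.4.5.)
\item[(S2)] If $q$ is proper on $\supp(\cE)$, then $q_*\cE\simeq q_!\cE$ is microsupported in the set of $(y,\eta)$ such that $(x,0,y,\eta)\in\ms(\cE)$ for some $x$. (Proposition 5.4.4.)
\item[(S3)] If $\cL$ is constructible with perfect stalks and $\ms(\cL)\cap\ms(\cE)$ lies in the zero section, then $\sHom(\cL,\cE)\simeq\sHom(\cL,1)\otimes\cE$. This sheaf is microsupported in the fiberwise difference $\ms(\cE)-\ms(\cL)$. (Proposition 5.4.14.)
\item[(S4)] In local coordinates, every point of $\ms(\cL\otimes\cE)$, respectively of $\ms(\sHom(\cL,\cE))$, is a limit of sums $\zeta_n+\zeta_n'$, respectively of differences $\zeta_n-\zeta_n'$. Here $\zeta_n\in\ms(\cE)$ and $\zeta_n'\in\ms(\cL)$, and their base points converge to the base point of the limit. (Corollary 6.4.5.)
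\item[(S5)] Write $(t,\tau)$ for the coordinates on $T^*\R$. If $\ms(\cE)\subseteq\{\tau\ge0\}$, then the restriction $\cE(\R)\to\cE((a,\infty))$ is an isomorphism for every $a$. A sheaf on an interval that is microsupported in the zero section is constant. (Corollary 5.4.19 and Proposition 5.4.5.)
\end{enumerate}

\subsection{Direct images along projections}
The following two consequences are well known. The first is due to Tamarkin; see \cite[Theorem 1.16]{GS}.

\begin{lem}\label{lem:push}
Let $M$ be diffeomorphic to $\R^m$, and let $W\subseteq T^*N$ be closed and conic. If $\ms(\cE)\subseteq T^*M\times W$, then $q_*\cE$ and $q_!\cE$ lie in $\Shv_W(N)$.
\end{lem}

\begin{proof}
Exhaust $M=\R^m$ by open balls $B_n$ and put $\cL_n=1_{B_n\times N}$, so that $\ms(\cL_n)\subseteq T^*M\times0_N$. By (S4), the sheaves $\sHom(\cL_n,\cE)$ and $\cL_n\otimes\cE$ are microsupported in $T^*M\times W$. Their direct images lie in $\Shv_W(N)$ by (S2). Now $q_*\cE$ is the limit of the former direct images, and $q_!\cE$ is the colimit of the latter.
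\end{proof}

\begin{lem}\label{lem:nonchar}
Let $\cL$ be a constructible sheaf on $M\times N$ with perfect stalks, whose support is proper over $N$. Let $A\subseteq T^*(M\times N)$ be a closed conic set meeting $\ms(\cL)$ only in the zero section. Then $\cE\mapsto q_*\sHom(\cL,\cE)$ preserves colimits on $\Shv_A(M\times N)$, and its values are microsupported in
\[
\{(y,\eta-\eta')\mid (x,\xi,y,\eta)\in A\text{ and }(x,\xi,y,\eta')\in\ms(\cL)\text{ for some }(x,\xi)\}.
\]
\end{lem}

\begin{proof}
By (S3) and properness, the functor is $q_!(\sHom(\cL,1)\otimes-)$, which preserves colimits. The estimate follows from (S3) and (S2).
\end{proof}

\section{Isotopies and squeezing}\label{sec:isotopy}

\subsection{Sheaf quantization}
Let $\phi_t$, $t\in\R$, be a contact isotopy of $S^*X$ with $\phi_0=\mathrm{id}$. Lift it to a homogeneous isotopy of $T^*X\setminus0_X$. Its Hamiltonian $h_t$ is given by $h_t\circ\phi_t=\lambda(\partial_t\phi_t)$, where $\lambda=\xi\,dx$. The isotopy is \emph{negative} if $h_t\le0$ for all $t$. For a closed set $Z\subseteq S^*X$, put
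\[
Z_\phi=0_{X\times\R}\cup\{(\phi_t(z),t,-h_t(\phi_t(z)))\mid t\in\R,\ z\ne0\text{ in the cone over }Z\}\subseteq T^*X\times T^*\R.
\]

\begin{thm}[{\cite[Theorem 3.7 and Proposition 3.12]{GKS}; see also \cite[Section 3]{Kuo}}]\label{thm:gks}
For every closed $Z\subseteq S^*X$, restriction to $t=0$ is an equivalence $\Shv_{Z_\phi}(X\times\R)\to\Shv_Z(X)$.
\end{thm}

We denote the inverse by $\cH\mapsto\tH$. Being an equivalence, it preserves colimits.

\subsection{Squeezing}
Fix a contact form on $S^*X$ with Reeb flow $T_s$, and write $\Lambda_s=T_s(\Lambda)$. For subsets of $S^*X$, the notation $Z_t\to Z$ means that each neighborhood of $Z$ contains $Z_t$ for all sufficiently late $t$.

\begin{defn}[{\cite[Definition 5.10]{GKLW}}]\label{def:squeeze}
Let $\Lambda,\Gamma\subseteq S^*X$ be disjoint compact sets. Let $\epsilon\ge0$ be small, in the sense that $\Lambda_s\cap\Lambda=\varnothing$ for $0<s\le\epsilon$. We call $\Gamma$ \emph{negatively squeezable} to $\Lambda$ if there is a negative isotopy $\psi_t$, $t\in[0,1)$, that fixes $\Lambda$ pointwise and satisfies $\psi_t(\Gamma)\to\Lambda_\epsilon$ as $t\to1$.
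\end{defn}

The bounded energy condition of \cite{GKLW} requires in addition that the Hamiltonian be bounded on $\psi_t(\Gamma)$, uniformly in $t$. We do not impose it. The next lemma reduces us to $\epsilon=0$.

\begin{lem}\label{lem:normal}
If $\Gamma$ is negatively squeezable to $\Lambda$, then there is a negative isotopy $\phi_t$, $t\in\R$, that fixes $\Lambda$ pointwise and satisfies $\phi_t(\Gamma)\to\Lambda$ as $t\to+\infty$.
\end{lem}

\begin{proof}
Reparametrize $\psi$ by a smooth nondecreasing map $\R\to[0,1)$ that vanishes for $t\le0$ and tends to $1$. If $\epsilon=0$, we are done.

Otherwise, choose positive numbers $s_n$ increasing strictly to $\epsilon$. The compact set $\bigcup_{0\le s\le s_n}\Lambda_s$ misses $\Lambda_\epsilon$. Hence it misses $\psi_t(\Gamma)$ for $t\ge t_n$, for suitable times $0<t_1<t_2<\cdots$ tending to infinity. Let $u$ be a smooth nondecreasing function with $u=0$ on $(-\infty,t_1]$ and $u(t_{n+1})=s_n$. Then $\psi_t(\Gamma)\cap\Lambda_{u(t)}=\varnothing$ for all $t$, and $u(t)\to\epsilon$. So the negative isotopy $\theta_t=T_{-u(t)}\circ\psi_t$ keeps $\Gamma$ disjoint from $\Lambda$, and $\theta_t(\Gamma)\to\Lambda$.

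Multiply the Hamiltonian of $\theta$ by a nonnegative function on $S^*X\times\R$ that equals $1$ near the track of $\Gamma$, vanishes near $\Lambda\times\R$, and has support proper over $\R$. The resulting isotopy $\phi$ is negative, fixes $\Lambda$, and agrees with $\theta$ on $\Gamma$.
\end{proof}

\section{Kernels preserving compact objects}\label{sec:kernels}

Let $\pi_X$ and $\pi_Y$ be the projections from $X\times Y$. Convolution with a kernel $\cK$ and its right adjoint are
\[
\cK\circ\cF=\pi_{Y!}(\cK\otimes\pi_X^*\cF),\qquad \sHom^\circ(\cK,\cG)=\pi_{X*}\sHom(\cK,\pi_Y^!\cG).
\]
We first identify the right adjoint of the functor in the main theorem.

\begin{lem}[{cf.\ \cite[Proposition 4.5 and Lemma 4.6]{KL}}]\label{lem:adjoint}
Let $\Lambda\subseteq T^*X$ and $\Sigma\subseteq T^*Y$ be closed and conic. Let $\cK\in\Shv(X\times Y)$ and $\cK'=\iota^*_{-\Lambda\times\Sigma}\cK$. Then $\cK'\circ\cF\simeq\iota_\Sigma^*(\cK\circ\cF)$ naturally in $\cF\in\Shv_\Lambda(X)$. Consequently, the right adjoint of $\cK'\circ(-):\Shv_\Lambda(X)\to\Shv_\Sigma(Y)$ is $\iota_\Lambda^!\sHom^\circ(\cK,-)$.
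\end{lem}

\begin{proof}
The category $\Shv(X)$ is generated under colimits by the sheaves $V\otimes1_U$, with $V\in\cC$ perfect and $U$ an open coordinate ball. By Lemma \ref{lem:push}, the sheaf $\cK'\circ(V\otimes1_U)\simeq V\otimes\pi_{Y!}(\cK'|_{U\times Y})$ lies in $\Shv_\Sigma(Y)$. So $\cK'\circ(-)$ takes values in $\Shv_\Sigma(Y)$.

Let $\cF\in\Shv_\Lambda(X)$ and $\cG\in\Shv_\Sigma(Y)$. By (S1), the sheaf $\cE=\sHom(\pi_X^*\cF,\pi_Y^!\cG)$ is microsupported in $-\Lambda\times\Sigma$. Therefore
\[
\Hom(\cK'\circ\cF,\cG)\simeq\Hom(\cK',\cE)\simeq\Hom(\cK,\cE)\simeq\Hom(\cK\circ\cF,\cG).\qedhere
\]
\end{proof}

We now show that each of the two factors of this right adjoint preserves colimits.

\subsection{The internal Hom}

\begin{lem}[{cf.\ \cite[Proposition 5.8]{GKLW}}]\label{lem:hom}
In the setting of Theorem \ref{thm:main}, let $\Gamma\subseteq S^*X$ be the set \eqref{eq:Gamma} at infinity. Then $\sHom^\circ(\cK,-)$ is a colimit-preserving functor $\Shv_\Sigma(Y)\to\Shv_\Gamma(X)$.
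\end{lem}

\begin{proof}
Put $A=0_X\times\Sigma$. By (S1), $\pi_Y^!$ preserves colimits and maps $\Shv_\Sigma(Y)$ to $\Shv_A(X\times Y)$. Since $0_X\subseteq\Lambda$, hypothesis (a) shows that $A$ meets $\ms(\cK)$ only in the zero section. By (b), Lemma \ref{lem:nonchar} applies to $\cL=\cK$ and the projection $\pi_X$. The bound it gives is exactly \eqref{eq:Gamma}.
\end{proof}

\subsection{Negative wrapping as a direct image}
The following proposition is the heart of the proof. It replaces \cite[Proposition 5.13]{GKLW}.

\begin{prop}\label{prop:key}
Let $\Lambda\subseteq S^*X$ be a compact subanalytic Legendrian, and let $\Gamma$ be negatively squeezable to $\Lambda$. Then $\iota_\Lambda^!:\Shv_\Gamma(X)\to\Shv_\Lambda(X)$ preserves colimits.
\end{prop}

\begin{proof}
Take $\phi$ from Lemma \ref{lem:normal}. For $\cH\in\Shv_\Gamma(X)$, let $\tH\in\Shv_{\Gamma_\phi}(X\times\R)$ be the extension given by Theorem \ref{thm:gks}. Write $p$ and $q$ for the projections to $X$ and to the time axis.

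\smallskip
\emph{Step 1: $p_*\tH$ lies in $\Shv_\Lambda(X)$.} Since $\phi$ is negative, $\Gamma_\phi\subseteq\{\tau\ge0\}$. For an open coordinate ball $U\subseteq X$, Lemma \ref{lem:push} shows that $q_*(\tH|_{U\times\R})$ is microsupported in $\{\tau\ge0\}$. By (S5), the restriction $\tH(U\times\R)\to\tH(U\times(a,\infty))$ is an isomorphism. Such balls form a basis, so
\begin{equation}\label{eq:tail}
p_*\tH\simeq p_*\big(\tH|_{X\times(a,\infty)}\big)\qquad\text{for every }a\in\R.
\end{equation}
Let $W$ be a closed neighborhood of $\Lambda$ in $S^*X$, and choose $a$ with $\phi_t(\Gamma)\subseteq W$ for $t>a$. Applying Lemma \ref{lem:push} to the right side of \eqref{eq:tail} gives $p_*\tH\in\Shv_W(X)$. The intersection of all such $W$ is $\Lambda$.

\smallskip
\emph{Step 2: $p_*\tH\simeq\iota_\Lambda^!\cH$.} Since $\phi$ fixes $\Lambda$ pointwise, its Hamiltonian vanishes on $\Lambda$, and $\Lambda_\phi=\Lambda\times0_\R$. So for $\cF\in\Shv_\Lambda(X)$, both $p^*\cF$ and $\tH$ are microsupported in $(\Lambda\cup\Gamma)_\phi$. Theorem \ref{thm:gks} gives
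\[
\Hom(\cF,p_*\tH)\simeq\Hom(p^*\cF,\tH)\simeq\Hom(\cF,\cH),
\]
naturally in $\cF$ and $\cH$. Together with Step 1, this is the universal property of $\iota_\Lambda^!\cH$.

\smallskip
\emph{Step 3: sections over a good ball preserve colimits.} Call a relatively compact round open ball $B$ in an analytic chart \emph{good} if the conormal $S^*_{\partial B}X$ misses $\Lambda$. Given such a ball, choose $a$ so that $\phi_t(\Gamma)$ misses $S^*_{\partial B}X$ for all $t\in J=(a,\infty)$. Note that $a$ does not depend on $\cH$.

Work on $X\times J$, with $\cL=1_{B\times J}$ and $A=\Gamma_\phi$. We have $\ms(\cL)\subseteq(0_X\cup T^*_{\partial B}X)\times0_J$. If $(x,\xi,t,\tau)\in A$ and $(x,\xi)\in 0_X\cup T^*_{\partial B}X$, then $\xi=0$ by the choice of $a$, and hence $\tau=0$ by the definition of $\Gamma_\phi$. So Lemma \ref{lem:nonchar} applies. It shows that
\[
\cE_\cH=q_*\sHom(\cL,\tH|_{X\times J})\in\Shv(J)
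\]
is a colimit-preserving functor of $\cH$, and that $\ms(\cE_\cH)\subseteq0_J$. Thus $\cE_\cH$ is constant. Fix $t\in J$. Then \eqref{eq:tail} gives
\[
(p_*\tH)(B)\simeq\tH(B\times J)\simeq\cE_\cH(J)\simeq(\cE_\cH)_t,
\]
and the right side preserves colimits in $\cH$. (By (S3), it equals $\tH(\overline B\times\{t\})$.)

\smallskip
\emph{Step 4: good balls form a basis.} Given $x\in X$, let $\rho$ be the squared distance to $x$ in an analytic chart, pulled back to $S^*X$. The set $\Lambda$ is a countable union of isotropic submanifolds $S$. Suppose that $z\in S$ is conormal to the sphere $\{\rho=r\}$, with $r>0$. At $z$, the differential $d\rho$ is a multiple of the contact form, so it vanishes on $T_zS$. Thus $r$ is a critical value of $\rho|_S$. By Sard's theorem, the ball $\{\rho<r\}$ is good for almost every small $r$.

\smallskip
By Steps 2 and 4, $(\iota_\Lambda^!\cH)_x$ is the colimit of $(p_*\tH)(B_n)$ over a shrinking sequence of good balls $B_n$ around $x$ that does not depend on $\cH$. By Step 3, each stalk of $\iota_\Lambda^!\cH$ therefore preserves colimits in $\cH$. Stalks preserve colimits and detect isomorphisms, so $\iota_\Lambda^!$ preserves colimits.
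\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:adjoint}, the functor $\Phi=(\iota^*_{-\Lambda\times\Sigma}\cK)\circ(-)$ has as right adjoint the composite
\[
R:\ \Shv_\Sigma(Y)\xrightarrow{\ \sHom^\circ(\cK,-)\ }\Shv_\Gamma(X)\xrightarrow{\ \iota_\Lambda^!\ }\Shv_\Lambda(X).
\]
It preserves colimits by Lemma \ref{lem:hom} and Proposition \ref{prop:key}. If $\cF\in\Shv_\Lambda(X)$ is compact, then $\Hom(\Phi\cF,-)\simeq\Hom(\cF,R(-))$ preserves filtered colimits, so $\Phi\cF$ is compact.
\end{proof}

\section{Remarks on the hypotheses}\label{sec:hyp}

Nothing in this section is used in the proof above.

\begin{rmk}
The proof needs $\Sigma$ only to be closed and conic. It needs $\Lambda$, at infinity, only to be a compact set covered by countably many isotropic submanifolds.
\end{rmk}

\begin{rmk}
For a compact subanalytic Legendrian $\Lambda$, every sufficiently small $\epsilon$ is allowed in Definition \ref{def:squeeze}. Otherwise, short Reeb chords accumulate at a point of $\Lambda$. In analytic Darboux coordinates centered there, with contact structure $\ker(dz-y\,dx)$, their directions converge to a unit vector $v$ with $z(v)\neq0$. Curve selection gives analytic arcs $\gamma_1,\gamma_2$ in $\Lambda$, starting at the origin, whose difference $w=\gamma_2-\gamma_1$ satisfies $w/|w|\to v$. Then $w'/|w'|\to v$ and $|w|=o(|w'|)$. Both arcs are isotropic, so
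\[
z(w')=y(\gamma_2)\cdot x(w')+y(w)\cdot x(\gamma_1')=o(|w'|),
\]
which contradicts $z(v)\ne0$.
\end{rmk}

The two examples below show that the conventions mentioned in the introduction are necessary. In both, the coefficients are complexes over a field $k$, and $Y=\Sigma$ is a point. By Lemma \ref{lem:adjoint}, the functor in question then sends $\cF$ to the compactly supported cohomology of $\cK\otimes\cF$.

\begin{ex}[The zero section]\label{ex:zero}
Let $X=S^2$, let $Z$ be the complement of three round open disks with disjoint closures, and let $\Lambda=\ms(k_Z)$. Then $\Shv_\Lambda(X)$ consists of the local systems on $Z$. The kernel $\cK=k_X$ satisfies (a), (b) and (c), since \eqref{eq:Gamma} is empty at infinity. For the universal cover $u:\widetilde Z\to Z$, the sheaf $u_!k$ corepresents a stalk, so it is compact. Its image is the compactly supported cohomology of $\widetilde Z$. This is infinite-dimensional, because $\widetilde Z$ has infinitely many ends.
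\end{ex}

\begin{ex}[The size of the push-off]\label{ex:eps}
Let $X=\R^2$ with the geodesic flow, let $C$ be the unit circle centered at $(3,0)$, and let $\Lambda=0_X\cup T^*_0X\cup T^*_CX$. Take $\cK=k_D$, where $D$ is the closed disk of radius $3$ about the origin. Then (a) and (b) hold. At infinity, \eqref{eq:Gamma} is $T_3(S^*_0X)\subseteq\Lambda_3$. So the constant isotopy would satisfy (c) if $\epsilon=3$ were allowed.

Let $u:\R\to C\subseteq X$ be the universal cover of $C$. For $\cG\in\Shv_\Lambda(X)$, the complex $\Hom(u_!k,\cG)$ is the fiber of the map from the stalk of $\cG$ at a point of $C$ to the sum of the stalks on the two sides of $C$. Hence $u_!k$ is compact. Since $C\cap D$ is a closed arc, its image is $\bigoplus_{\mathbb Z}k$, which is not compact.
\end{ex}

\end{document}
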